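\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{A Proof of the Mixed Connectivity Conjecture\\ of Beineke and Harary}
\author{Claude}
\date{Autonomous unpublished manuscript}

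\begin{document}

\maketitle

\begin{abstract}
\noindent Suppose that two vertices of a graph can be separated by deleting $k$ vertices and $l\geq 1$ edges, and that neither number can be lowered while the other one is kept. According to a conjecture going back to Beineke and Harary, the two vertices are then joined by $k+l$ edge-disjoint paths, $k+1$ of which are internally disjoint. We prove this conjecture for all $k$ and $l$. The proof is topological. It also applies to digraphs, to vertex capacities, and to additional paths with prescribed initial vertices. As a consequence we obtain a common generalization of the conjecture and the mixed Menger theorem of Egawa, Kaneko and Matsumoto.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Menger's Theorem has a vertex version and an edge version. The first matches vertex separators with internally disjoint paths, the second matches edge separators with edge-disjoint paths. It is natural to ask which paths are guaranteed when a separator may consist of both vertices and edges. Egawa, Kaneko and Matsumoto~\cite{EKM91} gave one answer by characterizing when two vertices are joined by a given number of edge-disjoint families of internally disjoint paths, \textit{cf.}~Theorem~\ref{thm:ekm}. An older proposal is due to Beineke and Harary~\cite{BH67}. In their terminology, $(k,l)$ is a \emph{connectivity pair} for two vertices $s$ and $t$ if deleting some $k$ vertices and $l$ edges separates $s$ from $t$, whereas one vertex fewer or one edge fewer does not suffice. They asserted in 1967 that $s$ and $t$ are then joined by $k+l$ edge-disjoint paths, $k$ of them internally disjoint. Their argument is flawed, as Mader~\cite{Mad79} noticed. Enomoto and Kaneko~\cite{EK94} later sharpened the assertion to the following form.

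\begin{conjecture*}[Beineke-Harary-Conjecture]
If $(k,l)$ with $l\geq 1$ is a connectivity pair for the vertices $s$ and $t$ of a graph, then there are $k+l$ edge-disjoint $s$-$t$ paths, $k+1$ of which are internally disjoint.
\end{conjecture*}

The cases $k=0$ and $l=1$ follow from Menger's Theorem. Enomoto and Kaneko proved the conjecture under an arithmetic condition on $k$ and $l$ which holds, for instance, if $l>k^2$. Johann, Krumke and Streicher~\cite{JKS} proved it for $l=2$ and for graphs of treewidth at most~$3$. These results are recalled in Theorem~\ref{thm:known}. To the best of our knowledge nothing further was known, and already the pair $(k,l)=(3,3)$ was open. The complexity of mixed separators is better understood, \textit{cf.}~\cite{BC20,JKS}.

In this paper we prove the conjecture in full, \textit{cf.}~Theorem~\ref{thm:main_result}. We derive it from the more general Theorem~\ref{thm:main}, which covers digraphs and vertex capacities and allows the $l-1$ additional paths to start at prescribed vertices. It also follows that the $k+l$ paths can be chosen to contain $\lfloor (k+l)/(k+1)\rfloor$ disjoint families of $k+1$ internally disjoint paths each, \textit{cf.}~Corollary~\ref{cor:grouping}.

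Our starting point is the method of~\cite{JKS}, where the single additional path is built step by step and the $k+1$ internally disjoint paths are chosen anew along the way. With several additional paths, a step taken by one of them may obstruct another one. Instead of looking for a good sequence of steps, we study the poset of all partial solutions. The key point is that the possible next steps from a partial solution form a simplicial complex whose homology vanishes in low dimensions. We deduce this from a bound on the dimensions of certain faces of a flow polyhedron. A Sperner-type argument in the style of Aharoni and Haxell~\cite{AH00} and Meshulam~\cite{Mes01} then produces a full solution.

\paragraph*{Outline} Section~\ref{sec:preliminaries} fixes notation and collects the topological tools, and Section~\ref{sec:foundations} deals with connectivity pairs and their translation into flows. The complex of possible next steps is studied in Section~\ref{sec:complex}. Section~\ref{sec:main_result} contains the proof of the conjecture, and Section~\ref{sec:several} its extension to several families of internally disjoint paths.

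\section{Preliminaries}
\label{sec:preliminaries}

Graphs and digraphs are finite and loopless, and parallel edges are allowed. In statements about both, the word \emph{edge} also refers to arcs. We write $V(G)$ and $E(G)$ for the vertex set and the edge set of $G$, and $[m]$ for $\{1,\dots,m\}$. Paths do not repeat vertices. In a digraph, paths, walks and cycles are directed unless stated otherwise. We call $s$-$t$ paths \emph{internally disjoint} if no two of them share an edge or a vertex other than $s$ and $t$.

A \emph{network} is a digraph with two distinct nodes $s,t$ and a positive integer capacity $\capa(a)$ for each arc $a$. A \emph{flow of value $K$} is a real vector $x$ with $0\leq x_a\leq\capa(a)$ for all arcs $a$ whose net outflow is $K$ at $s$ and $0$ at all nodes other than $s$ and $t$. We use the max-flow min-cut theorem, the integrality theorem, and the decomposition of a flow of positive value into $s$-$t$ paths and cycles, \textit{cf.}~\cite{Sch03}. Recall also that a face of a polyhedron $Q$ which contains an inner point of a segment in $Q$ contains the whole segment.

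Simplicial complexes are finite and contain the empty face. Homology is reduced and has coefficients in $\mathbb{Z}_2$. A complex $\Gamma$ is \emph{$d$-acyclic} if $\tilde H_j(\Gamma)=0$ for all $-1\leq j\leq d$. Thus $(-1)$-acyclic means having a vertex, and the condition is void for $d\leq -2$. For a vertex $v$ of $\Gamma$, the complex $\Gamma-v$ consists of the faces not containing $v$, and the \emph{link} $\lk(v)$ consists of the faces $\sigma$ of $\Gamma-v$ with $\sigma\cup\{v\}\in\Gamma$. Topological statements about a poset refer to its \emph{order complex}, whose faces are the chains of the poset.

The remaining statements of this section are known. We include the proofs where they are short.

\begin{lemma}
\label{lem:link}
Let $v$ be a vertex of a simplicial complex $\Gamma$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $\Gamma-v$ is $d$-acyclic and $\lk(v)$ is $(d-1)$-acyclic, then $\Gamma$ is $d$-acyclic.
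\item If $\Gamma$ and $\lk(v)$ are $d$-acyclic, then $\Gamma-v$ is $d$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The chain complex of $\Gamma$ modulo that of $\Gamma-v$ is the augmented chain complex of $\lk(v)$, shifted by one. Both statements follow from the resulting exact sequence
\[
\tilde H_j(\lk(v))\to\tilde H_j(\Gamma-v)\to\tilde H_j(\Gamma)\to\tilde H_{j-1}(\lk(v)).\qedhere
\]
\end{proof}

\begin{theorem}[{\textit{cf.}~\cite[Section 10]{Bjo95}}]
\label{thm:topology}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item \emph{(Nerve Theorem)} Let a polytopal complex be the union of subcomplexes $B_e$, $e\in M$, where $M$ is finite, and assume that each intersection of one or more of them is empty or contractible. Then it is homotopy equivalent to the simplicial complex whose non-empty faces are the sets $\tau\subseteq M$ with $\bigcap_{e\in\tau}B_e\neq\emptyset$.
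\item Let $\cP$ be a finite poset and let $\rho\colon\cP\to\cP$ be order-preserving with $\rho(p)\leq p$ for all $p\in\cP$. Then $\cP$ and $\rho(\cP)$ are homotopy equivalent.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:bounded}
The bounded faces of a non-empty polyhedron $Q\subseteq\R^M_{\geq 0}$ form a contractible polytopal complex.
\end{lemma}
\begin{proof}
Choose $\beta$ larger than the coordinate sum of every vertex of $Q$. Let $P$ be the polytope $\{y\in Q\colon\sum_e y_e\leq\beta\}$ and $U$ the hyperplane $\{y\colon\sum_e y_e=\beta\}$. The faces of $P$ are the bounded faces of $Q$ and, for each unbounded face $T$ of $Q$, the face $T\cap P$ and its facet $T\cap U$. Remove these pairs in order of decreasing dimension. At the time of its removal, $T\cap U$ is a proper face of $T\cap P$ only, so each step is an elementary collapse. Hence $P$ deformation retracts onto the union of the bounded faces of $Q$.
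\end{proof}

The next lemma is the Sperner-type argument behind the topological version of Hall's Theorem, \textit{cf.}~\cite{AH00,Mes01}.

\begin{lemma}
\label{lem:sperner}
Let $m\geq 1$. For each non-empty $I\subseteq[m]$ let $\Gamma_I$ be an $(\card{I}-2)$-acyclic simplicial complex, and assume $\Gamma_I\subseteq\Gamma_J$ for $I\subseteq J$. Let $\lambda$ be a map from the vertices of $\Gamma_{[m]}$ to $[m]$ that sends the vertices of $\Gamma_I$ into $I$ for every $I$. Then $\lambda(\sigma)=[m]$ for some face $\sigma$ of $\Gamma_{[m]}$.
\end{lemma}
\begin{proof}
Let $z_\emptyset$ be the empty face, regarded as a chain of dimension $-1$. By induction on $\card{I}$ we choose chains $z_I$ of dimension $\card{I}-1$ in $\Gamma_I$ with
\[
\partial z_I=\sum_{i\in I}z_{I\setminus\{i\}}.
\]
This is possible, as the right-hand side is a cycle of dimension $\card{I}-2$ in $\Gamma_I$. The map $\lambda$ induces a chain map $\lambda_\#$ into the full simplex on $[m]$, and $\lambda_\#z_I$ is either $0$ or the face $I$. By induction its boundary is the sum of the faces $I\setminus\{i\}$, $i\in I$, which is non-zero. Thus $\lambda_\#z_I=I$ for all $I$. In particular, some face occurring in $z_{[m]}$ is mapped onto $[m]$.
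\end{proof}

\section{Connectivity Pairs, Skeins and Flows}
\label{sec:foundations}

In this section we give the formal definitions, for which we follow~\cite{JKS}, state the earlier results, and translate the problem into the language of flows.

\begin{definition}[Disconnecting Pair]
Let $G$ be a graph or digraph, $S\subseteq V(G)$ and $t\in V(G)\setminus S$. An \emph{$S$-$t$ disconnecting pair} consists of a set $W\subseteq V(G)\setminus(S\cup\{t\})$ and a set $F\subseteq E(G)$ such that every path from $S$ to $t$ meets $W$ or $F$. Its \emph{order} is $\card{W}$, its \emph{size} is $\card{F}$ and its \emph{cardinality} is $\card{W}+\card{F}$. For $S=\{s\}$ we speak of an $s$-$t$ disconnecting pair.
\end{definition}

\begin{definition}[Connectivity Pair]
Let $s$ and $t$ be distinct vertices of a graph and let $k,l\geq 0$ be integers. Then $(k,l)$ is a \emph{connectivity pair} for $s$ and $t$ if some $s$-$t$ disconnecting pair has order $k$ and size $l$, and every $s$-$t$ disconnecting pair of order at most $k$ and size at most $l$ has cardinality $k+l$.
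\end{definition}

This agrees with the description in the introduction, since adding vertices or edges to a disconnecting pair keeps it disconnecting. The following lemma is all we need to know about connectivity pairs.

\begin{lemma}
\label{lem:cut_form}
If $(k,l)$ is a connectivity pair for $s$ and $t$, then every $s$-$t$ disconnecting pair of order at most $k$ has cardinality at least $k+l$.
\end{lemma}
\begin{proof}
Otherwise choose an $s$-$t$ disconnecting pair $(W,F)$ with $\card{W}\leq k$ and $\card{W}+\card{F}<k+l$ for which $\card{F}$ is minimum. By the definition of a connectivity pair $\card{F}>l$, and hence $\card{W}<k$. At most $l$ edges join $s$ and $t$, since these edges belong to every $s$-$t$ disconnecting pair. So some $e\in F$ has an endvertex $v\notin\{s,t\}$. The pair $(W\cup\{v\},F\setminus\{e\})$ contradicts the choice of $(W,F)$.
\end{proof}

The cases of the conjecture that were known before are the following. We do not use them.

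\begin{theorem}[\cite{EK94,JKS}]
\label{thm:known}
The Beineke-Harary-Conjecture holds
\begin{enumerate}[label=(\roman*),noitemsep]
\item if $k+l=q(k+1)+r$ for integers $q,r$ with $1\leq r\leq k+1$ and $q+r>k$,
\item if $l=2$, and
\item for graphs of treewidth at most $3$.
\end{enumerate}
\end{theorem}

A \emph{$K$-skein} is a family of $K$ internally disjoint $s$-$t$ paths. We need a version with capacities.

\begin{definition}[Skein]
Let $s$ and $t$ be distinct vertices of a graph or digraph $G$, let $K\geq 1$ be an integer, and let $c$ assign a positive integer to each vertex other than $s$ and $t$. A \emph{$(K,c)$-skein} is a family of $K$ edge-disjoint $s$-$t$ paths such that each vertex $v\notin\{s,t\}$ lies on at most $c(v)$ of them. We write $c(W)=\sum_{v\in W}c(v)$.
\end{definition}

For a digraph $D$ we describe skeins by the usual \emph{split network} $N$. It has two nodes $v^-,v^+$ and an arc $v^-v^+$ of capacity $c(v)$ for each $v\in V(D)\setminus\{s,t\}$, and the nodes $s=s^-=s^+$ and $t=t^-=t^+$. Each arc $uv$ of $D$ yields an arc $u^+v^-$ of capacity $1$, which we identify with $uv$. For $X\subseteq V(D)$ let $\hat X=\{v^-,v^+\colon v\in X\}$. The first part of the next observation follows from flow integrality and flow decomposition. The second follows by lifting paths from $D$ to $N$.

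\begin{observation}
\label{obs:network}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item For $\tau\subseteq E(D)$, the digraph $D-\tau$ contains a $(K,c)$-skein if and only if $N$ has a flow of value $K$ that vanishes on $\tau$.
\item Let $S\subseteq V(D)$ and $\hat S\subseteq Z\subseteq V(N)\setminus\{t\}$. Let $W$ be the set of vertices $v$ for which $v^-v^+$ leaves $Z$, and let $F$ be the set of the other arcs of $N$ that leave $Z$. Then $(W,F)$ is an $S$-$t$ disconnecting pair in $D$, and the arcs leaving $Z$ have total capacity $c(W)+\card{F}$.
\end{enumerate}
\end{observation}

\section{The Complex of Avoidable Arcs}
\label{sec:complex}

Throughout this section $D$ is a digraph, $s,t,K,c$ are as in the definition of a skein, and $X\subseteq V(D)\setminus\{t\}$. We denote by $M$ the set of all arcs of $D$ whose tail lies in $X$. Later on, $X$ will be the set of vertices that the additional paths have reached so far, and $M$ will be the set of candidates for their next steps. The object of interest is
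\[
\Delta(D,X)=\{\tau\subseteq M\colon D-\tau\text{ contains a }(K,c)\text{-skein}\}.
\]
For $K=1$ this is an induced subcomplex of the path-missing complex studied by Grinberg, Katth\"an and Lewis~\cite{GKL21}.

\begin{definition}[Robustness]
\label{def:robust}
For an integer $n\geq 0$, the pair $(D,X)$ is \emph{$n$-robust} if
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item $D$ contains a $(K,c)$-skein,\label{r1}
\item at least $n$ arcs of $D$ leave $X$, and\label{r2}
\item every $(X\cup\{s\})$-$t$ disconnecting pair $(W,F)$ with $c(W)<K$ satisfies $c(W)+\card{F}\geq K+n$.\label{r3}
\end{enumerate}
\end{definition}

We show that $\Delta(D,X)$ is $(n-2)$-acyclic if $(D,X)$ is $n$-robust. Let $\Phi$ be the polytope of all flows of value $K$ in the split network $N$, and let
\[
Q=\{y\in\R^M\colon y\geq x|_M\text{ for some }x\in\Phi\}.
\]
This is a polyhedron in $\R^M_{\geq 0}$, which is non-empty under~\ref{r1}. The following lemma is the heart of the paper.

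\begin{lemma}
\label{lem:dimension}
Let $n\geq 1$ and let $(D,X)$ be $n$-robust. If a non-empty bounded face $T$ of $Q$ is not contained in any of the hyperplanes $\{y\colon y_e=0\}$, $e\in M$, then $\dim T\geq n$.
\end{lemma}
\begin{proof}
Let $y$ be a point in the relative interior of $T$. Then $y_e>0$ for all $e\in M$. Moreover, $y$ is a minimal point of $Q$. Indeed, if $y'\in Q$ and $y'\leq y$, then $y+\mu(y-y')\in Q$ for all $\mu>0$. All these points lie in $T$, as $T$ is a face containing $y$, and since $T$ is bounded we get $y'=y$. In particular, $y=x|_M$ for some $x\in\Phi$.

We define a digraph $H$ on the nodes of $N$. For each arc $a=uv$ of $N$ it contains
\begin{itemize}[noitemsep]
\item a \emph{backward arc} from $v$ to $u$ if $x_a>0$, and
\item a \emph{forward arc} from $u$ to $v$ if $x_a<\capa(a)$ and $a\notin M$.
\end{itemize}
Thus $H$ is the residual digraph of $x$ without the forward arcs of $M$. We have:
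\begin{equation}
\label{eq:no_cycle}
\text{No closed walk in $H$ contains the backward arc of an arc in $M$.}
\end{equation}
Otherwise some cycle of $H$ would contain such an arc. Sending a small amount of flow around it would decrease a coordinate in $M$ and increase none, contrary to the minimality of $y$.

Call a path or cycle of $N$ \emph{positive} if $x$ is positive on all its arcs. Its reverse is then a path or cycle of $H$. By flow decomposition, each arc $a$ with $x_a>0$ lies on a positive $s$-$t$ path or on a positive cycle. By~\eqref{eq:no_cycle}, each arc of $M$ lies on a positive $s$-$t$ path.

Let $M_0$ be the set of arcs of $N$ that leave $\hat X$. Then $M_0\subseteq M$, and $M_0\neq\emptyset$ by~\ref{r2}. As reachability in $H$ is a preorder on a finite set, there is an arc $e^*\in M_0$ whose head $v^*$ has the following property: If $v$ is the head of an arc in $M_0$ and $v$ can reach $v^*$ in $H$, then $v^*$ can reach $v$. Let $C$ be the strong component of $H$ containing $v^*$, let $Y\supseteq C$ be the set of nodes that can reach $v^*$ in $H$, and let $Z=V(N)\setminus Y$. By the choice of $v^*$,
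\begin{equation}
\label{eq:heads}
\text{if the head of an arc in $M_0$ lies in $Y$, then it lies in $C$.}
\end{equation}
Since no arc of $H$ leads from $Z$ to $Y$, the arcs $a$ of $N$ satisfy
\begin{equation}
\label{eq:saturated}
\begin{aligned}
x_a&=0&&\text{if $a$ leads from $Y$ to $Z$,}\\
x_a&=\capa(a)&&\text{if $a$ leads from $Z$ to $Y$ and $a\notin M$.}
\end{aligned}
\end{equation}

\begin{claim}
\label{cl:cut}
We have $\hat X\cup\{s\}\subseteq Z$ and $t\in Y$.
\end{claim}
\begin{claimproof}
Suppose that $H$ contains a path from $\hat X$ to $v^*$, and let $u$ be its last node in $\hat X$. As $v^*\notin\hat X$, the path continues after $u$ with an arc leaving $\hat X$. This is not a forward arc, because $M_0\subseteq M$. So it is the backward arc of an arc $a$ with $x_a>0$ that enters $\hat X$ at $u$. Take a positive $s$-$t$ path or a positive cycle through $a$ and follow it from $u$ until it leaves $\hat X$, which must happen since neither $t$ nor the tail of $a$ lies in $\hat X$. Let $e\in M_0$ be the leaving arc and $v$ its head. Going back from $v$ to $u$ and then on to $v^*$, we obtain a walk in $H$ that starts with the backward arc of $e$. Thus $v\in Y$, and $v\in C$ by~\eqref{eq:heads}. The walk can therefore be closed, contradicting~\eqref{eq:no_cycle}. Hence $\hat X\subseteq Z$.

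Now consider a positive $s$-$t$ path through $e^*$. Its part from $v^*$ to $t$ shows that $t\in Y$. Its part before $e^*$ ends in $\hat X\subseteq Z$ and, by~\eqref{eq:saturated}, never passes from $Y$ to $Z$. Thus $s\in Z$.
\end{claimproof}

Let $M^*$ be the set of arcs in $M$ that lead from $Z$ to $Y$. By Claim~\ref{cl:cut} we have $e^*\in M^*\subseteq M_0$, and by~\eqref{eq:heads} all arcs in $M^*$ have their heads in $C$.

\begin{claim}
\label{cl:slack}
We have $\sum_{e\in M^*}(1-x_e)\geq n$.
\end{claim}
\begin{claimproof}
Let $(W,F)$ be the $(X\cup\{s\})$-$t$ disconnecting pair that Observation~\ref{obs:network}(ii) associates with $Z$. Note that $M^*\subseteq F$. The net flow out of $Z$ is $K$, so~\eqref{eq:saturated} gives
\[
K=c(W)+\card{F\setminus M^*}+\sum_{e\in M^*}x_e=c(W)+\card{F}-\sum_{e\in M^*}(1-x_e).
\]
Since $x_{e^*}>0$, the first equation yields $c(W)<K$. The claim now follows from the second equation and~\ref{r3}.
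\end{claimproof}

Call an arc $a$ of $N$ \emph{free} if $0<x_a<\capa(a)$. Arcs that are not free carry an integral amount of flow. Let $Z_1,\dots,Z_p$ be the node sets of the components of the undirected graph on $Z$ formed by the free arcs with both ends in $Z$. Let $M_j$ be the set of free arcs in $M^*$ with tail in $Z_j$, and let $J=\{j\colon M_j\neq\emptyset\}$.

By~\eqref{eq:saturated} and the definition of $Z_j$, the arcs of $M_j$ are the only free arcs with exactly one end in $Z_j$. The net flow out of $Z_j$ is $0$ or $K$. Hence $\sum_{e\in M_j}x_e$ is an integer, and it is at least $1$ for $j\in J$. The arcs in $M^*$ that are not free have $x_e=1$, because $x$ is positive on $M$. With Claim~\ref{cl:slack} we obtain
\begin{equation}
\label{eq:count}
n\leq\sum_{j\in J}\sum_{e\in M_j}(1-x_e)\leq\sum_{j\in J}(\card{M_j}-1).
\end{equation}

It remains to show that the right-hand side of~\eqref{eq:count} is at most $\dim T$. Let $e=uv$ and $f=u'v'$ be distinct arcs in the same set $M_j$, and let $\chi_e,\chi_f$ be the corresponding unit vectors. Let $g$ be the signed incidence vector of an undirected path of free arcs from $u'$ to $u$ inside $Z_j$. Since $v,v'\in C$, the digraph $H$ contains paths inside $C$ from $v$ to $v'$ and from $v'$ to $v$. Let $h$ and $h'$ be their signed incidence vectors, where a backward arc contributes $-1$ to the underlying arc of $N$. Then
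\[
z=\chi_e-\chi_f+g+h\qquad\text{and}\qquad z'=\chi_f-\chi_e-g+h'
\]
satisfy flow conservation at every node. For small $\varepsilon>0$, both $x+\varepsilon z$ and $x+\varepsilon z'$ lie in $\Phi$, because $e$, $f$ and the arcs in the support of $g$ are free, while $h$ and $h'$ follow residual arcs.

All arcs of $M$ have their tails in $Z$, so $h$ and $h'$ vanish on $M$. Therefore $z'|_M=-z|_M$. Both points $y\pm\varepsilon z|_M$ thus lie in $Q$, and hence in $T$. The restriction of $z$ to $M^*$ is $\chi_e-\chi_f$. As $j$, $e$ and $f$ vary, these restrictions span a space of dimension $\sum_{j\in J}(\card{M_j}-1)$. By~\eqref{eq:count} we get $\dim T\geq n$.
\end{proof}

We pass from the polyhedron to the complex through its bounded faces. This device is familiar from the hull complex of Bayer and Sturmfels~\cite{BS98}.

\begin{proposition}
\label{prop:acyclic}
If $(D,X)$ is $n$-robust, then $\Delta(D,X)$ is $(n-2)$-acyclic.
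\end{proposition}
\begin{proof}
We may assume $n\geq 1$. For $\tau\subseteq M$, the set $Q_\tau=\{y\in Q\colon y_e=0\text{ for all }e\in\tau\}$ is a face of $Q$. By Observation~\ref{obs:network}(i) it is non-empty if and only if $\tau\in\Delta(D,X)$.

Let $B$ be the complex of bounded faces of $Q$ and let $B_e$ be the subcomplex of bounded faces of $Q_{\{e\}}$. For non-empty $\tau$, the intersection $\bigcap_{e\in\tau}B_e$ is the complex of bounded faces of $Q_\tau$. By Lemma~\ref{lem:bounded} it is contractible if $\tau\in\Delta(D,X)$, and it is empty otherwise. By the Nerve Theorem, $B'=\bigcup_{e\in M}B_e$ is homotopy equivalent to $\Delta(D,X)$.

By Lemma~\ref{lem:dimension}, $B'$ contains all faces of $B$ of dimension at most $n-1$. Thus $B'$ and $B$ have the same homology in dimensions at most $n-2$. As $B$ is contractible by Lemma~\ref{lem:bounded}, the proposition follows.
\end{proof}

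An arc may be a possible next step for several paths, but only one of them may take it. To account for this, let each $e\in M$ have a finite non-empty list $L(e)$. The complex $\Delta^L(D,X)$ consists of all sets $\{(e_1,i_1),\dots,(e_r,i_r)\}$ such that $e_1,\dots,e_r$ are distinct, $\{e_1,\dots,e_r\}\in\Delta(D,X)$ and $i_j\in L(e_j)$ for all $j$.

\begin{corollary}
\label{cor:lists}
If $(D,X)$ is $n$-robust, then $\Delta^L(D,X)$ is $(n-2)$-acyclic for any choice of lists.
\end{corollary}
\begin{proof}
We use induction on $n$ and, for fixed $n$, on $\sum_e\card{L(e)}$. For $n=0$ there is nothing to prove. If all lists have one element, the statement is Proposition~\ref{prop:acyclic}. Otherwise choose $e\in M$ with $\card{L(e)}\geq 2$ and $i\in L(e)$, and let $L'$ arise by deleting $i$ from $L(e)$. By induction $\Delta^{L'}(D,X)$ is $(n-2)$-acyclic.

If $\{e\}\notin\Delta(D,X)$, then $\Delta^L(D,X)=\Delta^{L'}(D,X)$ and we are done. Otherwise $(e,i)$ is a vertex of $\Delta^L(D,X)$. Deleting it leaves $\Delta^{L'}(D,X)$, and its link is $\Delta^L(D-e,X)$. The pair $(D-e,X)$ is $(n-1)$-robust, since $D-e$ contains a $(K,c)$-skein and every disconnecting pair $(W,F)$ of $D-e$ yields the disconnecting pair $(W,F\cup\{e\})$ of $D$. So the link is $(n-3)$-acyclic by induction, and Lemma~\ref{lem:link}(i) applies.
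\end{proof}

\section{The Beineke-Harary-Conjecture for Disconnecting Pairs of Any Size}
\label{sec:main_result}

We can now prove the conjecture.

\begin{theorem}
\label{thm:main_result}
Let $s$ and $t$ be distinct vertices of a graph or digraph $G$ and let $k\geq 0$ and $l\geq 1$ be integers. If every $s$-$t$ disconnecting pair of order at most $k$ has cardinality at least $k+l$, then $G$ contains $k+l$ edge-disjoint $s$-$t$ paths, $k+1$ of which are internally disjoint. In particular, the Beineke-Harary-Conjecture is true.
\end{theorem}

Neither number of paths can be increased. Join each of $k+1$ vertices to both $s$ and $t$ by $l$ parallel edges, or take the union of $k+l$ internally disjoint $s$-$t$ paths of length two. In both graphs $(k,l)$ is a connectivity pair. The first one has no $k+2$ internally disjoint $s$-$t$ paths, and the second one has no $k+l+1$ edge-disjoint $s$-$t$ paths.

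As in~\cite{JKS}, we prove a more general statement in which the additional paths may start at vertices other than $s$. For $m=1$, $c\equiv 1$ and undirected graphs, the following theorem is the statement from which the case $l=2$ is derived there.

\begin{theorem}
\label{thm:main}
Let $G$ be a graph or digraph with a vertex $t$ and not necessarily distinct vertices $s,s_1,\dots,s_m\in V(G)\setminus\{t\}$, where $m\geq 0$. Let $K\geq 1$ be an integer and let $c$ assign a positive integer to each vertex other than $s$ and $t$. For $I\subseteq[m]$ put $S_I=\{s\}\cup\{s_i\colon i\in I\}$. Assume that
\begin{enumerate}[noitemsep]
\item there are edge-disjoint paths in $G$, one from $s_i$ to $t$ for each $i\in[m]$, and\label{p1}
\item for every $I\subseteq[m]$, every $S_I$-$t$ disconnecting pair $(W,F)$ with $c(W)<K$ satisfies $c(W)+\card{F}\geq K+\card{I}$.\label{p2}
\end{enumerate}
Then $G$ contains $K+m$ edge-disjoint paths, of which $K$ form a $(K,c)$-skein from $s$ to $t$ and the others lead from $s_1,\dots,s_m$ to $t$, respectively.
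\end{theorem}

\begin{proof}
We begin by reducing graphs to digraphs. If $G$ is a graph, replace each edge $e=uv$ by two new vertices $a_e,b_e$ with $c(a_e)=c(b_e)=K$ and the five arcs $ua_e$, $va_e$, $a_eb_e$, $b_eu$, $b_ev$. The paths of the resulting digraph between vertices of $G$ correspond to the paths of $G$, and two of them are arc-disjoint if and only if the corresponding paths are edge-disjoint. If $(W,F)$ is an $S_I$-$t$ disconnecting pair of the digraph with $c(W)<K$, then $W\subseteq V(G)$. Together with the at most $\card{F}$ edges of $G$ that have one of their five arcs in $F$, the set $W$ forms an $S_I$-$t$ disconnecting pair of $G$. Thus both properties carry over to the digraph, and the conclusion carries back. From now on $G$ is a digraph.

By Property~\ref{p2} for $I=\emptyset$ and Observation~\ref{obs:network}(ii), every $s$-$t$ cut of the split network has capacity at least $K$. So $G$ contains a $(K,c)$-skein, and we may assume $m\geq 1$.

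A \emph{state} is a tuple $R=(R_1,\dots,R_m)$ of pairwise disjoint subsets of $E(G)$ such that
\begin{itemize}[noitemsep]
\item the tail of each arc in $R_i$ belongs to the set $X_i(R)$ of vertices that can be reached from $s_i$ using only arcs in $R_i$, and
\item $G-(R_1\cup\dots\cup R_m)$ contains a $(K,c)$-skein.
\end{itemize}
States are ordered by componentwise inclusion. A state $R$ is \emph{$i$-complete} if $t\in X_i(R)$, in which case all larger states are $i$-complete as well. It suffices to find a state that is $i$-complete for every $i\in[m]$.

For non-empty $I\subseteq[m]$ let $\cP_I$ be the poset of all states with $R_i=\emptyset$ for $i\notin I$. Let $\cC_I\subseteq\cP_I$ consist of those states that are $i$-complete for at least one $i$. Any such $i$ lies in $I$, since $s_i\neq t$.

\begin{claim}
\label{cl:upper}
For every $R\in\cP_I\setminus\cC_I$, the poset $\cP_{I,R}=\{R'\in\cP_I\colon R'>R\}$ is $(\card{I}-2)$-acyclic.
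\end{claim}
\begin{claimproof}
Let $D=G-(R_1\cup\dots\cup R_m)$ and $X=\bigcup_{i\in I}X_i(R)$. Then $t\notin X$, and every arc of $G$ that is missing in $D$ has both ends in $X$.

We first check that $(D,X)$ is $\card{I}$-robust. Condition~\ref{r1} holds because $R$ is a state. The paths of Property~\ref{p1} with $i\in I$ leave $X$ through distinct arcs. These arcs belong to $D$, which gives~\ref{r2}. If a path of $G$ leads from $X\cup\{s\}$ to $t$, then its part from the last vertex in $X\cup\{s\}$ onwards is a path of $D$. Hence every $(X\cup\{s\})$-$t$ disconnecting pair of $D$ is also one of $G$. As $S_I\subseteq X\cup\{s\}$, Property~\ref{p2} gives~\ref{r3}.

For an arc $e$ of $D$ with tail $u\in X$ let $L(e)=\{i\in I\colon u\in X_i(R)\}$. This list is non-empty. For $R'\in\cP_{I,R}$ define $\rho(R')$ by
\[
\rho(R')_i=\{e\in R'_i\colon\text{the tail of $e$ lies in }X_i(R)\}.
\]
Then $\rho(R')$ is a state with $R\leq\rho(R')\leq R'$. Moreover, $\rho(R')\neq R$. To see this, choose $i$ and an arc $e\in R'_i\setminus R_i$, and take a walk in $R'_i$ that starts at $s_i$ and ends with $e$. Its first arc outside $R_i$ belongs to $\rho(R')_i$.

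So $\rho$ is an order-preserving map from $\cP_{I,R}$ to itself, and by Theorem~\ref{thm:topology}(ii) this poset is homotopy equivalent to the image of $\rho$. The image consists of the states $R'\in\cP_{I,R}$ in which, for each $i$, all arcs of $R'_i\setminus R_i$ have their tails in $X_i(R)$. The map
\[
R'\mapsto\{(e,i)\colon i\in I,\ e\in R'_i\setminus R_i\}
\]
is an isomorphism from the image onto the poset of non-empty faces of $\Delta^L(D,X)$. The order complex of the latter poset is the barycentric subdivision of $\Delta^L(D,X)$, which is $(\card{I}-2)$-acyclic by Corollary~\ref{cor:lists}.
\end{claimproof}

\begin{claim}
\label{cl:complete}
The poset $\cC_I$ is $(\card{I}-2)$-acyclic.
\end{claim}
\begin{claimproof}
The state $(\emptyset,\dots,\emptyset)$ is the least element of $\cP_I$. Hence the order complex of $\cP_I$ is a cone, and it is $(\card{I}-2)$-acyclic. We delete the states in $\cP_I\setminus\cC_I$ one at a time, in order of increasing number of arcs. When $R$ is deleted, all states above $R$ are still present. All states below $R$ are already gone, since none of them lies in $\cC_I$. The link of $R$ in the current order complex is therefore the order complex of $\cP_{I,R}$. By Claim~\ref{cl:upper} and Lemma~\ref{lem:link}(ii), each deletion preserves $(\card{I}-2)$-acyclicity. The poset that remains is $\cC_I$.
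\end{claimproof}

Let $\Gamma_I$ be the order complex of $\cC_I$. For $R\in\cC_{[m]}$ let $\lambda(R)$ be the least $i$ for which $R$ is $i$-complete. Then $\Gamma_I\subseteq\Gamma_J$ for $I\subseteq J$, and $\lambda$ sends $\cC_I$ into $I$. By Claim~\ref{cl:complete} and Lemma~\ref{lem:sperner} there is a chain of states on which $\lambda$ takes every value in $[m]$. The largest state $R$ of this chain is $i$-complete for all $i\in[m]$. An $s_i$-$t$ path in each $R_i$ and a $(K,c)$-skein in $G-(R_1\cup\dots\cup R_m)$ are the desired paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_result}]
We apply Theorem~\ref{thm:main} with $K=k+1$, $m=l-1$, $c\equiv 1$ and $s_1=\dots=s_m=s$. Property~\ref{p2} holds by assumption, as $K+\card{I}\leq k+l$ for all $I\subseteq[m]$. Disconnecting pairs of order $0$ have size at least $k+l\geq m$, so Property~\ref{p1} follows from Menger's Theorem. We obtain $K+m=k+l$ edge-disjoint $s$-$t$ paths, $k+1$ of which are internally disjoint. The conjecture follows by Lemma~\ref{lem:cut_form}.
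\end{proof}

\section{The Beineke-Harary-Conjecture for Several Skeins}
\label{sec:several}

The vertex capacities in Theorem~\ref{thm:main} allow us to combine the conjecture with the other mixed version of Menger's Theorem mentioned in the introduction.

\begin{theorem}[Egawa, Kaneko and Matsumoto~\cite{EKM91}]
\label{thm:ekm}
Let $s$ and $t$ be distinct vertices of a graph or digraph $G$ and let $q,K\geq 1$ be integers. Then $G$ contains $q$ edge-disjoint $K$-skeins if and only if $G-W$ contains $q(K-\card{W})$ edge-disjoint $s$-$t$ paths for every $W\subseteq V(G)\setminus\{s,t\}$ with $\card{W}<K$.
\end{theorem}

For $m=0$ the next theorem is the non-trivial direction of Theorem~\ref{thm:ekm}, which we use in its proof. For $q=1$ it is Theorem~\ref{thm:main_result}.

\begin{theorem}
\label{thm:several}
Let $s$ and $t$ be distinct vertices of a graph or digraph $G$ and let $q,K\geq 1$ and $m\geq 0$ be integers. Assume that $G-W$ contains $q(K-\card{W})+m$ edge-disjoint $s$-$t$ paths for every $W\subseteq V(G)\setminus\{s,t\}$ with $\card{W}<K$. Then $G$ contains $qK+m$ edge-disjoint $s$-$t$ paths that can be partitioned into $q$ many $K$-skeins and $m$ single paths.
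\end{theorem}
\begin{proof}
Let $c\equiv q$. An $s$-$t$ disconnecting pair $(W,F)$ with $c(W)<qK$ has $\card{W}<K$, and hence
\[
c(W)+\card{F}\geq q\card{W}+q(K-\card{W})+m=qK+m.
\]
The assumption for $W=\emptyset$ provides $m$ edge-disjoint $s$-$t$ paths. By Theorem~\ref{thm:main} with $s_1=\dots=s_m=s$, there are a $(qK,c)$-skein and $m$ further $s$-$t$ paths, all edge-disjoint. Let $G'$ be the union of the paths in this skein. Deleting a set $W\subseteq V(G')\setminus\{s,t\}$ destroys at most $q\card{W}$ of its $qK$ paths. Thus $G'$ contains $q$ edge-disjoint $K$-skeins by Theorem~\ref{thm:ekm}.
\end{proof}

\begin{corollary}
\label{cor:grouping}
Let $(k,l)$ with $l\geq 1$ be a connectivity pair for the vertices $s$ and $t$ of a graph $G$, and write $k+l=q(k+1)+m$ with integers $q$ and $0\leq m\leq k$. Then $G$ contains $k+l$ edge-disjoint $s$-$t$ paths that can be partitioned into $q$ many $(k+1)$-skeins and $m$ single paths.
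\end{corollary}
\begin{proof}
Note that $q\geq 1$. Let $W\subseteq V(G)\setminus\{s,t\}$ with $\card{W}\leq k$. By Lemma~\ref{lem:cut_form} and Menger's Theorem, $G-W$ contains $k+l-\card{W}\geq q(k+1-\card{W})+m$ edge-disjoint $s$-$t$ paths. So Theorem~\ref{thm:several} applies with $K=k+1$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have proved the Beineke-Harary-Conjecture for all $k\geq 0$ and $l\geq 1$, together with its analogue for digraphs. Since the case $l=0$ of the original assertion in~\cite{BH67} is Menger's Theorem, that assertion is now established for all connectivity pairs.

Our proof works with a poset whose size is exponential in general, and it does not yield an efficient way to find the paths. Checking the hypothesis of Theorem~\ref{thm:main_result} is unlikely to be possible in polynomial time, because deciding whether $k$ vertices and $l$ edges can separate $s$ and $t$ is \textsf{NP}-complete, \textit{cf.}~\cite{BC20,JKS}. This does not rule out a polynomial time algorithm that returns either the $k+l$ paths or a disconnecting pair of order at most $k$ and cardinality less than $k+l$. We leave open whether such an algorithm exists, and whether the conjecture has a proof that avoids topology.

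\end{document}
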